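\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[Embeddings avoiding subvarieties of codimension two]
{Closed embeddings that avoid subvarieties of codimension two}
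\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a closed subset of codimension at least $2$ in $\A^n$. We construct a finite
morphism $\A^{n-1}\to\A^n$ whose image is disjoint from $B$. It follows that Holme's embedding
theorem holds, with the same bound, in $\A^n\setminus B$ and in the complements of such subsets
in several other classes of varieties.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

Throughout, $\bk$ is an algebraically closed field of characteristic $0$, and varieties over it
are reduced and separated. Our subject is the following problem:

\noindent{\em given an affine variety $Z$ and a closed subset $B\subset \A^n$ of codimension at
least $2$, is there a closed embedding of $Z$ into $\A^n$ whose image does not meet $B$?}

Put $\ED(Z)=\max(2\dim Z+1,\dim TZ)$, where $TZ$ is the Zariski tangent bundle. For
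$B=\emptyset$ an embedding exists as soon as $n\geq \ED(Z)$, by Holme's theorem \cite{Hol} (see also
\cite{Ka91}, \cite{Sr}), and some smooth affine varieties of dimension $d$ do not embed into
$\A^{2d}$ \cite{BMS}. If $\dim Z+\dim B<n$, then a general translation moves an embedded copy
of $Z$ off $B$. When $B$ has codimension exactly $2$ this argument covers only points and curves.
Already for $Z=\A^2$ it fails however large $n$ is.

The problem is a basic case of a question of Kaliman. By a theorem of Gromov \cite{Gr} and
Winkelmann \cite{Wi} the variety $\A^n\setminus B$ is flexible, that is, its tangent spaces are
spanned by the velocity vectors of $\G_a$-actions. Kaliman proved that $Z$ admits an injective
immersion into every smooth flexible variety of dimension at least $\ED(Z)$, and he asked whether
one can get a closed embedding \cite[Theorem 3.7 and the remark after it]{Ka21}. The missing
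property is properness. It was obtained by Feller and van Santen for smooth $Z$ and simple
algebraic groups of dimension at least $2\dim Z+2$ \cite{FS}, and by Kaliman for special linear and
symplectic groups and for certain flexible varieties with free actions of $\G_a^l$
\cite{Ka21a}, \cite{Ka22}. In \cite{Ka21} and \cite{Ka22} there are also embeddings that avoid a
given subset, such as the singular locus of a simplicial toric variety. They come from general
position, so they need $\dim Z$ to be smaller than the codimension of that subset.
On the other hand, $\A^n\setminus B$ is known to be the image of an affine space \cite{Ar},
\cite{Ba}, but the morphisms involved are not proper.

We remove the restriction on $\dim Z$ altogether. The main result is the following
(Theorem \ref{main.t1}).

\begin{thm}\label{int.t1}
For every closed subset $B\subset\A^n$ of codimension at least $2$ there is a finite morphism
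$\A^{n-1}\to\A^n$ whose image is disjoint from $B$.
\end{thm}

Neither number can be improved (Remark \ref{main.r1}). The theorem solves the problem above in
the whole range of Holme's theorem (Corollaries \ref{app.c1} and \ref{app.c2}).

\begin{thm}\label{int.t2}
Let $B\subset\A^n$ be a closed subset of codimension at least $2$ and $Z$ be an affine variety.

{\rm (i)} If $\ED(Z)\leq n$, then $Z$ is isomorphic to a closed subvariety of $\A^n$ disjoint
from $B$.

{\rm (ii)} If $Z$ is a closed subvariety of $\A^n$ and $\ED(Z)<n$, then $\alpha(Z)\cap B=\emptyset$
for some automorphism $\alpha$ of $\A^n$.
\end{thm}

For instance, every threefold in $\A^5$ is disjoint from a closed embedded plane, and a smooth
surface in $\A^6$ can be moved off any fourfold by an automorphism. Other targets can be treated as
well (Corollary \ref{app.c1}).

\begin{thm}\label{int.t3}
Let $Y$ be one of the following varieties of dimension $n\geq 2$:

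{\rm (a)} $\A^n/\Gamma$, where $\Gamma\subset\GL_n(\bk)$ is finite (for example, a simplicial affine
toric variety without torus factors);

{\rm (b)} a hypersurface $uv=p(x_1,\ldots,x_{n-1})$ in $\A^{n+1}$, where $p$ is nonconstant;

{\rm (c)} $G/\Gamma$, where $G$ is a connected linear algebraic group without nontrivial characters
and $\Gamma$ is a finite subgroup.

\noindent Let $B\subset Y$ be a closed subset of codimension at least $2$. Then every affine variety
$Z$ with $\ED(Z)\leq n$ has a closed embedding into $Y$ with image in $Y_\reg\setminus B$.
\end{thm}

Thus Kaliman's question has a positive answer for $\A^n\setminus B$, for the smooth loci of the toric
varieties in (a), and for $Y_\reg\setminus B$ when $Y$ is as in (b) or is a group as in (c).
We do not settle it for an arbitrary flexible variety. For smooth affine ones we reduce it to the
existence of a single finite morphism from an affine space (Remark \ref{emb.r1}).

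Here is how Theorem \ref{int.t1} is proved. Write $\A^n=\A^m\times\A^1$, so that $m=n-1$. Away from a
subset $B'\subset\A^m$ of codimension at least $2$, the set $B$ is the graph of a function on a
hypersurface $h=0$. A morphism $\psi:\A^m\to\A^m\setminus B'$ therefore lifts to morphisms
$(\psi,f+w)$ that miss $B$, where $f$ is a fixed polynomial and $w$ is any polynomial invertible
modulo $h\circ\psi$. In general $\psi$ is not finite, so we need such a $w$ with poles wherever
$\psi$ stays bounded at infinity. The crucial step is to arrange the following.

{\em There is a polynomial $\eta$ that tends to zero wherever $\psi$ stays bounded at infinity,
while $\psi$ is finite on the hypersurface $\eta=0$ and $h\circ\psi$ has no zeros there.}

\noindent Once this is done, Zariski's main theorem yields a polynomial that behaves like $1/\eta$ at
all those places and equals $1/\eta$ modulo $h\circ\psi$. A high power of it serves as $w$.

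The two requirements on $\psi$ are first met separately. One morphism to $\A^m\setminus B'$ stays
bounded at infinity only near a hypersurface $V$, but it contracts $V$ to a point $p$. A family $g(z)$
of automorphisms of $\A^m\setminus B'$, composed of shears, is such that $z\mapsto g(z)p$ is
finite on $V$ and misses $h=0$ there. The first morphism factors through a torus, so by raising
coordinates to powers we can make it grow arbitrarily fast without changing $V$. After that,
applying $g(z)$ to it repairs its behaviour on $V$ and does no harm away from $V$.

Section 1 collects facts on shears, projections and flexible varieties. Section 2 contains the
criterion of finiteness that produces $w$. In Section 3 we construct the two morphisms from which
$\psi$ is built, and in Section 4 we prove Theorem \ref{int.t1}. In Section 5 finite morphisms are
turned into closed embeddings. Theorems \ref{int.t2} and \ref{int.t3} are proved in Section 6.

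\section{Preliminaries}

The empty set is regarded as having infinite codimension. The first lemma describes the shears
used by Gromov \cite[p.~72]{Gr} and Winkelmann \cite{Wi}.

\begin{lem}\label{pre.l1}
Let $B\subset\A^m$ be a closed subset of codimension at least $2$ and $p\notin B$. For a general
vector $e\in\bk^m$ there is a $\G_a$-action $\sigma^t$ on $\A^m$ that fixes $B$ pointwise and satisfies
$\sigma^t(p)=p+te$.
\end{lem}

\begin{proof}
The closure $\bar B\subset\PP^m$ has dimension at most $m-2$, so a general line through $p$ misses
it. Let $e$ be the direction of such a line. The projection of $B$ along $e$ is closed and does not
contain the image of $p$. Hence there is a polynomial $c$, constant in the direction $e$, that
vanishes on $B$ and equals $1$ at $p$. Put $\sigma^t(x)=x+tc(x)e$.
\end{proof}

\begin{lem}\label{pre.l2}
Let $m\geq2$ and $B\subset\A^m$ be a closed subset of codimension at least $2$. After a linear
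change of coordinates in $\A^m=\A^{m-1}\times\A^1$, there are a nonzero polynomial $h$ on $\A^{m-1}$
and a closed subset $B'\subset\A^{m-1}$ of codimension at least $2$ with the following property.
For every morphism $\psi:Z\to\A^{m-1}\setminus B'$ from an affine variety there is $f\in\bk[Z]$ such
that, for $z\in Z$ and $s\in\bk$,
\begin{equation}\label{pre.eq1}
(\psi(z),f(z)+s)\in B\quad\Longrightarrow\quad h(\psi(z))=0\ \text{ and }\ s=0 .
\end{equation}
\end{lem}

\begin{proof}
Enlarging $B$, assume that it is nonempty and of pure dimension $m-2$. A general linear projection
maps $B$ finitely and birationally onto a hypersurface $H=\{h=0\}$. Over a dense open subset
$H_0\subset H$ the set $B$ is the graph of a regular function $\beta$. Put $B'=H\setminus H_0$.
The closed subset $\psi^{-1}(H)$ of $Z$ is mapped into $H_0$. So $\beta\circ\psi$ is regular on it,
and we let $f$ be any extension to $Z$.
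\end{proof}

\begin{defi}
A smooth irreducible quasi-affine variety $X$ is {\em flexible} if at each of its points the tangent
space is spanned by the velocity vectors of $\G_a$-actions on $X$. A normal affine variety is
flexible if its smooth locus is (see \cite{AFKKZ}, \cite{FKZ}).
\end{defi}

The next theorem of Flenner, Kaliman and Zaidenberg is needed only in Section 5.

\begin{thm}[\cite{FKZ}]\label{pre.t1}
If $X$ is a smooth flexible quasi-affine variety of dimension at least $2$ and $D\subset X$ is a
closed subset of codimension at least $2$, then $X\setminus D$ is flexible.
\end{thm}

By a {\em family of shears} on $X$ we mean a family
$g(a)=\sigma_r^{a_r}\cdots\sigma_1^{a_1}$, $a\in\A^r$, where the $\sigma_i$ are $\G_a$-actions on $X$.
Both $g(a)x$ and $g(a)^{-1}x$ are morphisms $\A^r\times X\to X$. Denote by $\Crit(x)$ the set of
$a\in\A^r$ at which the map $a\mapsto g(a)x$ is not a submersion. The following is a variant of the
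construction behind the transversality theorem of \cite[Theorem 1.15]{AFKKZ}.

\begin{lem}\label{pre.l3}
Let $X$ be smooth and flexible and $c\geq1$. There is a family of shears on $X$ such that
$\Crit(x)$ has codimension at least $c$ for every $x\in X$.
\end{lem}

\begin{proof}
The velocity vectors of finitely many $\G_a$-actions span all tangent spaces of $X$. The product of
these actions is a family $g_1$ with $0\notin\Crit(x)$ for every $x$, which settles the case $c=1$. In
general take $g(a^1,\ldots,a^c)=g_1(a^c)\cdots g_1(a^1)$. If this parameter is critical for $x$, then
for every $j$ the parameter $a^j$ is critical for $g_1$ and the point
$g_1(a^{j-1})\cdots g_1(a^1)x$. So $a^j$ lies in a proper closed subset determined by
$a^1,\ldots,a^{j-1}$, and the claim follows.
\end{proof}

\section{Properness}

\begin{nota}
Let $K$ be a finitely generated field extension of $\bk$. By a valuation we mean a discrete valuation
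$v$ of $K$ that is trivial on $\bk$. For a finite tuple $y=(y_1,\ldots,y_r)$ in $K$ put
$$\|y\|=\|y\|_v=\max(0,-v(y_1),\ldots,-v(y_r)),$$
and let $\bk[y]$ be the subalgebra generated by its entries. If $P$ is a polynomial of degree at most
$D$ whose coefficients have nonnegative valuation, then $\|P(y)\|\leq D\|y\|$.
\end{nota}

We recall the valuative criterion of integrality in the form in which it will be used.

\begin{lem}\label{prop.l1}
Let $y$ and $z$ be finite tuples in $K$.

{\rm (1)} Suppose that each entry of $z$ is a root of a monic polynomial whose coefficients are
polynomials in $y$ of degree at most $L$. Then $\|z\|\leq L\|y\|$ for every valuation.

{\rm (2)} If $\|y\|=0$ implies $\|z\|=0$ for every valuation, then $\bk[z]$ is integral over $\bk[y]$.

{\rm (3)} Let $R\subset K$ be a subring and $\eta\in K^*$. If $\eta$ is integral over $R[\eta^{-1}]$,
then it is integral over $R$.
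\end{lem}

\begin{proof}
(1) If $v(z_i)<-L\|y\|$, then the leading term of the equation for $z_i$ has smaller valuation than
every other term, which is impossible.

(2) If $z_i$ is not integral over $\bk[y]$, then $z_i^{-1}$ is not a unit of $R_1=\bk[y,z_i^{-1}]$.
Adjoin to $R_1$ a transcendence basis of $K$ over it and take the integral closure in $K$. This is a
normal finitely generated domain with fraction field $K$ in which $z_i^{-1}$ is still not a unit. A
prime of height one containing $z_i^{-1}$ gives a valuation with $\|y\|=0$ and $v(z_i)<0$.

(3) Multiply an integral equation by a high power of $\eta$.
\end{proof}

The next criterion makes a morphism finite by adding one coordinate, which may moreover be prescribed
up to a unit on a given hypersurface. All integrality statements are understood in $\bk(z)$.

\begin{prop}\label{prop.p1}
Let $A=\bk[z_1,\ldots,z_m]$, let $R_0\subset A$ be a finitely generated subalgebra, and let
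$\eta,c\in A$ with $\eta\neq0$. Suppose that

{\rm (a)} $A$ is integral over $R_0[\eta^{-1}]$;

{\rm (b)} $A/\eta A$ is integral over the image of $R_0$;

{\rm (c)} $c$ is invertible modulo $\eta$.

\noindent Then for every $f\in A$ there is $w\in A$, invertible modulo $c$, such that $A$ is integral
over $R_0[f+w]$.
\end{prop}

\begin{proof}
Let $R$ be the integral closure of $R_0$ in $A$, and consider the ideal
$$\fc=\{\theta\in R\mid \theta z_i\in R\ \text{ for } i=1,\ldots,m\}$$
of $R$. By (a) and Lemma \ref{prop.l1}(3) we have $\eta\in R$. By (a) again, $\eta^l\in\fc$ for some
$l\geq1$.

We claim that some $\theta\in\fc$ is congruent to $1$ modulo $\eta A$. Let $\fq$ be a prime of $A$
containing $\eta$. The fibre of $\Spec A\to\Spec R_0[\eta]$ through $\fq$ lies in $\Spec A/\eta A$,
so it is finite by (b). Thus $A$ is quasi-finite over $R_0[\eta]$ at $\fq$. By Zariski's main theorem
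\cite[Tag 00Q9]{St} there is $\theta_\fq\in R\setminus\fq$ with
$R[\theta_\fq^{-1}]=A[\theta_\fq^{-1}]$, and a power of $\theta_\fq$ lies in $\fc$. Hence $\fc$
generates the unit ideal of $A/\eta A$. This ring is integral over its subring $R/(R\cap\eta A)$. By
lying over, $\fc$ generates the unit ideal of the subring as well, which proves the claim.

By (c) there is $c'\in cA$ with $c'\equiv1$ modulo $\eta A$. Fix $e>\deg c'$ and define $W\in A$ by
\begin{equation}\label{prop.eq1}
\eta W=1-\theta^ec' .
\end{equation}
Then $W$ is invertible modulo $c$. So is $w=W^M$, where $M$ is a positive integer greater than
$l\deg f$.

Let $v$ be a valuation that is nonnegative on $R_0$, hence on $R$, and suppose that $\nu=\|z\|>0$.
Since $\theta$ and $\eta^l$ lie in $\fc$, we have $v(\theta)\geq\nu$ and $v(\eta)\geq\nu/l$. Therefore
$v(\theta^ec')\geq(e-\deg c')\nu>0$, and \eqref{prop.eq1} gives $v(W)=-v(\eta)\leq-\nu/l$. By the
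choice of $M$ we get $v(w)<\min(0,v(f))$, so $v(f+w)<0$. Thus every valuation that is nonnegative on
$R_0[f+w]$ has $\|z\|=0$, and Lemma \ref{prop.l1}(2) applies.
\end{proof}

\section{Tori and hypersurfaces}

The first morphism of this section avoids a given subset of codimension $2$, and its failure to be
finite is confined to the coordinate hyperplanes. We identify a morphism to an affine space with the
tuple of its components.

\begin{prop}\label{tor.p1}
Let $m\geq1$ and $B\subset\A^m$ be a closed subset of codimension at least $2$. There are a morphism
$\Theta:\A^m\to\A^m\setminus B$ and a monomial $\tau=s_1^{a_1}\cdots s_m^{a_m}$ in the coordinates of
the source, with all $a_i>0$, such that $\bk[s_1^{\pm1},\ldots,s_m^{\pm1}]$ is integral over
$\bk[\Theta,\tau^{-1}]$.
\end{prop}

\begin{proof}
For $m=1$ the set $B$ is empty and we take $\Theta=\tau=s_1$. Let $m\geq2$, let $h$ and $B'$ be as in
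Lemma \ref{pre.l2}, and let $\Theta'$ and $\tau'$ be given by induction for $B'\subset\A^{m-1}$.
Composing $\Theta'$ with an automorphism does not change the algebra $\bk[\Theta']$. So by
Lemma \ref{pre.l1} we may assume that $h(\Theta'(0))\neq0$. Let $f$ satisfy \eqref{pre.eq1} for
$\psi=\Theta'$, and put
$$t=(s_ms_1,\ldots,s_ms_{m-1}),\qquad \Theta(s)=\big(\Theta'(t),\,f(t)+s_m\big).$$
If $\Theta(s)\in B$, then $s_m=0$ and $h(\Theta'(t))=0$. This is impossible because $s_m=0$ forces
$t=0$. Hence $\Theta$ misses $B$.

Let $R$ be the integral closure of $\bk[\Theta]$ in $\bk[s_1^{\pm1},\ldots,s_m^{\pm1}]$ and
$\mu=\tau'(t)$. By induction the elements $t_i^{\pm1}$ are integral over $\bk[\Theta,\mu^{-1}]$. Hence
so is $\mu$, and $\mu\in R$ by Lemma \ref{prop.l1}(3). It follows that $t_i^{\pm1}\in R[\mu^{-1}]$,
and therefore $s_m=\Theta_m-f(t)\in R[\mu^{-1}]$. Choose $a\geq0$ with $\mu^as_m\in R$ and put
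$\tau=\mu^{a+1}s_m$. Then $R[\tau^{-1}]$ contains $\mu^{-1}=\mu^as_m/\tau$ and
$s_m^{-1}=\mu^{a+1}/\tau$. So it contains $s_m^{\pm1}$ and all $t_i^{\pm1}$, and it is the whole ring
of Laurent polynomials. Since $R[\tau^{-1}]$ is integral over $\bk[\Theta,\tau^{-1}]$, the proof is
complete.
\end{proof}

The second morphism allows an arbitrary hypersurface to play the role of the union of the coordinate
hyperplanes.

\begin{prop}\label{tor.p2}
Let $u\in\bk[z_1,\ldots,z_m]$ be nonconstant. There are a finite morphism $F:\A^m\to\A^m$ and
polynomials $t_1,\ldots,t_m$, each with zero set $V=\{u\circ F=0\}$, such that $\bk[z]$ is integral over
$\bk[t_1^{\pm1},\ldots,t_m^{\pm1}]$.
\end{prop}

\begin{proof}
Let $S\subset\PP^{m-1}$ be the zero set of the leading form of $u$. Consider maps
$b(y)=\Lambda(y_1^2,\ldots,y_m^2)$ with $\Lambda\in\GL_m(\bk)$, and denote the induced endomorphism of
$\PP^{m-1}$ by $b$ too. For a given point, being fixed by $b$ is a condition of codimension $m-1$ on
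$\Lambda$, while $\dim S\leq m-2$. So a general $b$ has no fixed point on $S$. Also, for a closed
subset $T\subset\PP^{m-1}$ and a general $b$, no component of $b(T)$ lies in $S$. Hence we can choose
$b_1,\ldots,b_{m-1}$ successively so that none of them has a fixed point on $S$ and the sets
$$T_1=S,\qquad T_{j+1}=b_j(T_j)\cap S$$
have dimension $\dim T_j\leq m-1-j$. In particular, $T_m=\emptyset$. Put
$$F_j(y)=y+u(y)\,b_j(y).$$

Fix a valuation $v$ of $K=\bk(z)$. For $y\in K^m$ with $\|y\|>0$, let $[y]$ be the reduction of the
point $(y_1:\ldots:y_m)$ to the residue field of $v$. Then $\|b_j(y)\|=2\|y\|$ and
$[b_j(y)]=b_j([y])$. If $v(u(y))\geq0$, then the leading form of $u$ vanishes at $[y]$, that is,
$[y]\in S$. We record two consequences for $\|y\|>0$.

(i) {\em One has $\|F_j(y)\|\geq\|y\|$.} This is clear if $\|u(y)b_j(y)\|\neq\|y\|$. In the case of
equality $v(u(y))=\|y\|>0$, so $[y]\in S$. Then $b_j([y])\neq[y]$, and the leading terms of the two
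summands of $F_j(y)$ cannot cancel.

(ii) {\em If $v(u(y))=0$, then $[y]\in S$ and $[F_j(y)]=b_j([y])$.} Indeed, in this case the second
summand dominates.

By (i) and Lemma \ref{prop.l1}(2) each $F_j$ is finite. Define
$$y^1=z,\qquad y^{j+1}=F_j(y^j),\qquad \rho_j=u(y^j),\qquad F(z)=y^m .$$
Then $F$ is finite and the polynomials $\rho_j$ are nonzero. Since $F_j$ is the identity on $\{u=0\}$,
every zero of $\rho_j$ is a zero of $\rho_{j+1}$. Hence the zero set of $\rho=\rho_1\cdots\rho_m$ is
$\{\rho_m=0\}=V$. Put $t_j=\rho\rho_j$.

Suppose that $v(t_j)=0$ for all $j$. As $t_1\cdots t_m=\rho^{m+1}$, we get $v(\rho)=0$ and then
$v(\rho_j)=0$ for all $j$. If $\|z\|>0$, then (i) and (ii) show by induction that $\|y^j\|>0$ and
$[y^j]\in T_j$ for $j=1,\ldots,m$. This contradicts $T_m=\emptyset$. Thus $\|z\|=0$, and
Lemma \ref{prop.l1}(2) gives the integrality.
\end{proof}

\section{Main Theorem}

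\begin{thm}\label{main.t1}
Let $B\subset\A^n$, $n\geq1$, be a closed subset of codimension at least $2$. Then there is a finite
morphism $\varphi:\A^{n-1}\to\A^n$ with $\varphi(\A^{n-1})\cap B=\emptyset$.
\end{thm}

The case $n=1$ is trivial, so let $m=n-1\geq1$. Choose $h$ and $B'\subset\A^m$ as in
Lemma \ref{pre.l2}. Everything rests on the following statement.

\begin{prop}\label{main.p1}
There are a morphism $\psi:\A^m\to\A^m\setminus B'$ and a nonzero polynomial $\eta$ on its source such
that

{\rm (a)} $\bk[z_1,\ldots,z_m]$ is integral over $\bk[\psi,\eta^{-1}]$;

{\rm (b)} the restriction of $\psi$ to $V=\{\eta=0\}$ is a finite morphism $V\to\A^m$;

{\rm (c)} $h\circ\psi$ has no zeros on $V$.
\end{prop}

\begin{proof}
Let $\Theta$ and $\tau$ be given by Proposition \ref{tor.p1} for $B'$, and put $p=\Theta(0)$. Apply
Lemma \ref{pre.l1} to $B'$, $p$ and $m$ general vectors. The product of the resulting actions is a
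family of shears $g(a)$, $a\in\A^m$, on $\A^m$ that preserves $B'$. The morphism
$$\psi_0:\A^m\to\A^m,\qquad \psi_0(a)=g(a)p,$$
has invertible differential at $0$, so it is dominant and generically finite. Choose a nonconstant
polynomial $G$, divisible by $h$, such that $\psi_0$ is finite over $\{G\neq0\}$, and put
$u=G\circ\psi_0-1$. Then $u$ is nonconstant, and $\psi_0$ maps $\{u=0\}$ finitely to the closed
subset $\{G=1\}$ of $\A^m$.

Let $F$, $V$ and $t=(t_1,\ldots,t_m)$ be given by Proposition \ref{tor.p2} for this $u$. Put
$\eta=\tau(t)$. Its zero set is $V$. For an integer $N\geq1$ define
$$y=\Theta(t_1^N,\ldots,t_m^N),\qquad \psi(z)=g(F(z))\,y(z).$$
The image of $\psi$ misses $B'$. On $V$ we have $y=p$ and hence $\psi=\psi_0\circ F$. As $F$ maps $V$
finitely to $\{u=0\}$, we obtain (b). Moreover $G\circ\psi=1$ on $V$, which gives (c).

It remains to show that (a) holds for large $N$. We use three constants, none of which depends on $N$.
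Let $D$ bound the degree in $z$ of the polynomial map $(z,x)\mapsto g(F(z))^{-1}x$. Fix integral
equations for the $s_j^{\pm1}$ over $\bk[\Theta,\tau^{-1}]$, and let $L$ bound the degrees of their
coefficients as polynomials in $\Theta$ and $\tau^{-1}$. Let $L'$ be a similar bound for integral
equations of the $z_i$ over $\bk[t_1^{\pm1},\ldots,t_m^{\pm1}]$.

Let $v$ be a valuation with $\|\psi\|=0$ and $v(\eta^{-1})\geq0$. From $y=g(F(z))^{-1}\psi$ we get
$\|y\|\leq D\|z\|$. The substitution $s_j=t_j^N$ turns $\Theta$ into $y$ and $\tau^{-1}$ into
$\eta^{-N}$. Hence, by Lemma \ref{prop.l1}(1),
$$N\,|v(t_j)|\leq L\,\|(y,\eta^{-N})\|=L\|y\|\leq LD\|z\|\qquad (j=1,\ldots,m).$$
By the same lemma,
$$\|z\|\leq L'\max_j|v(t_j)|\leq\frac{L'LD}{N}\,\|z\| .$$
If $N>L'LD$, then $\|z\|=0$. Now (a) follows from Lemma \ref{prop.l1}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.t1}]
Take $\psi$ and $\eta$ from Proposition \ref{main.p1}, and let $f$ satisfy \eqref{pre.eq1} for this
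$\psi$. The hypotheses of Proposition \ref{prop.p1} hold with $R_0=\bk[\psi]$ and $c=h\circ\psi$:
nilpotent elements of $\bk[z]/(\eta)$ affect neither integrality nor invertibility. So there is a
polynomial $w$, invertible modulo $h\circ\psi$, for which
$$\varphi=(\psi,\,f+w):\A^{n-1}\to\A^n$$
is finite. By \eqref{pre.eq1}, a point of $\varphi^{-1}(B)$ would be a common zero of $h\circ\psi$ and
$w$. There is no such point.
\end{proof}

\begin{rem}\label{main.r1}
A finite morphism $\A^n\to\A^n$ is surjective, so the dimension $n-1$ is the largest possible. The
condition on the codimension is also needed: if $B$ is the union of the coordinate hyperplanes, then
every morphism from $\A^1$ to $\A^n\setminus B$ is constant. By Noether normalization, the theorem
remains true if $\A^{n-1}$ is replaced by any affine variety of dimension less than $n$.
\end{rem}

\section{Closed embeddings}

We now perturb a finite morphism into an embedding. The dimension count is the usual one (compare
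\cite[Section 3]{Ka21}). Finiteness survives the perturbation for the same reason as in
Proposition \ref{main.p1}.

\begin{prop}\label{emb.p1}
Let $X$ be a smooth flexible quasi-affine variety of dimension $n$ and $q:X\to Y$ be an \'etale
morphism of varieties. Suppose that $\varphi:\A^d\to X$ is a morphism for which $\bk[\A^d]$ is
integral over $\varphi^*\bk[X]$. Let $Z$ be an affine variety with $\dim Z\leq d$ and $\ED(Z)\leq n$.
Then there is a morphism $\iota:Z\to X$ such that $\bk[Z]$ is integral over $\iota^*\bk[X]$, and
$q\circ\iota$ is injective on points and on Zariski tangent spaces.
\end{prop}

\begin{proof}
View $Z$ as a closed subvariety of $\A^M$ with coordinates $z$, and choose a finite morphism
$\ell=(\ell_1,\ldots,\ell_d):Z\to\A^d$. Let $g(a)$, $a\in\A^r$, be as in Lemma \ref{pre.l3} with
$c=d+1$, and let $P$ be the vector space of affine-linear maps $\A^M\to\A^r$. For $N\geq1$ and
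$s\in P$ put
$$\varphi_N=\varphi(\ell_1^N,\ldots,\ell_d^N),\qquad \iota_s(z)=g(s(z))\,\varphi_N(z).$$

First we show that the integrality holds for large $N$ and all $s$. Choose a finite tuple $y$ in
$\bk[X]$ such that $\bk[\A^d]$ is integral over $\bk[\varphi^*y]$. Write
$$y_i(g(a)^{-1}x)=\sum_{|\alpha|\leq D}a^\alpha\,y_{i\alpha}(x),\qquad y_{i\alpha}\in\bk[X].$$
Let $v$ be a valuation of the function field of an irreducible component of $Z$ that is nonnegative on
all $\iota_s^*y_{i\alpha}$. Since $\varphi_N=g(s)^{-1}\iota_s$, we have
$\|\varphi_N^*y\|\leq D\|z\|$. By Lemma \ref{prop.l1}(1) there are constants $L$ and $L'$, independent
of $N$, $s$ and $v$, with $N\|\ell\|\leq L\|\varphi_N^*y\|$ and $\|z\|\leq L'\|\ell\|$. So $\|z\|=0$
when $N>L'LD$. By Lemma \ref{prop.l1}(2) each $z_i$ is integral over $\iota_s^*\bk[X]$ on every
component of $Z$, and hence on $Z$. Fix such an $N$.

Next we show that a general $s$ has the remaining properties. For $z\in Z$ the condition
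$s(z)\in\Crit(\varphi_N(z))$ has codimension at least $d+1>\dim Z$ in $P$. Hence a general $s$
satisfies it at no point of $Z$. From now on we count only those $s$ for which it fails at the point
$z$ under consideration.

For $z\neq z'$ in $Z$ the evaluation $s\mapsto(s(z),s(z'))$ is surjective. The map
$a\mapsto q(g(a)\varphi_N(z))$ is a submersion outside $\Crit(\varphi_N(z))$. So the equality
$q(\iota_s(z))=q(\iota_s(z'))$ is a condition of codimension at least $n$ on $s$. The pairs $(z,z')$
form a variety of dimension $2\dim Z<n$. Thus $q\circ\iota_s$ is injective for a general $s$.

For a nonzero $\xi\in T_zZ$ the evaluation $s\mapsto(s(z),ds(\xi))$ is surjective. When a noncritical
value of $s(z)$ is fixed, $d\iota_s(\xi)$ is a surjective affine-linear function of $ds(\xi)$ with
values in an $n$-dimensional space. So $d\iota_s(\xi)=0$ is a condition of codimension at least $n$.
The pairs $(z,\bk\xi)$ form a variety of dimension at most $\dim TZ-1<n$. Thus, for a general $s$, the
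differential of $\iota_s$ is injective everywhere, and so is that of $q\circ\iota_s$.
\end{proof}

\begin{thm}\label{emb.t1}
Let $X$ be a normal flexible affine variety of dimension $n\geq2$. Suppose that there is a finite
morphism $\mu:\A^m\to X$ for which $\mu^{-1}(X_\sing)$ has codimension at least $2$ in $\A^m$. Let
$q:X\to Y$ be a finite surjective morphism that is \'etale outside a closed subset of codimension at
least $2$, and let $B\subset Y$ be a closed subset of codimension at least $2$. Then every affine variety
$Z$ with $\dim Z<m$ and $\ED(Z)\leq n$ has a closed embedding into $Y$ with image in
$Y_\reg\setminus B$.
\end{thm}

\begin{proof}
Let $D\subset X$ be the union of $X_\sing$, $q^{-1}(B)$ and the locus where $q$ is not \'etale. It is
closed of codimension at least $2$. The variety $X_0=X\setminus D$ is flexible by
Theorem \ref{pre.t1}. Also $\bk[X_0]=\bk[X]$ by normality, and $q(X_0)\subset Y_\reg\setminus B$.

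Take a family $g(a)$ on $X_\reg$ as in Lemma \ref{pre.l3} with $c=2$. By normality each $g(a)$ extends
to an automorphism of $X$. For every $x\in X_\reg$ the set of $a$ with $g(a)x\in D$ has codimension at
least $2$. Apply this to the points $x=\mu(y)\in X_\reg$, and recall the hypothesis on
$\mu^{-1}(X_\sing)$. We see that for a general $a$ the preimage of $D$ under $g(a)\circ\mu$ has
codimension at least $2$ in $\A^m$. By Theorem \ref{main.t1} some finite morphism $\A^{m-1}\to\A^m$
misses this preimage. The composition is a finite morphism $\varphi:\A^{m-1}\to X$ with image in
$X_0$.

Apply Proposition \ref{emb.p1} to $X_0$, $q|_{X_0}$ and $\varphi$. The resulting morphism
$\iota:Z\to X_0$ is finite as a morphism to $X$. So $q\circ\iota:Z\to Y$ is finite, injective and
unramified, and hence it is a closed embedding.
\end{proof}

\begin{rem}\label{emb.r1}
Let $X$ be a smooth flexible affine variety of dimension $n\geq2d+1$. Proposition \ref{emb.p1} shows
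that all affine $Z$ with $\dim Z\leq d$ and $\ED(Z)\leq n$ have closed embeddings into $X$ if and only
if there is a finite morphism $\A^d\to X$. By Theorem \ref{emb.t1}, a finite morphism
$\A^{d+1}\to X$ allows these embeddings to avoid any subset of codimension $2$.
\end{rem}

\noindent{\bf Question.} {\em Does every smooth flexible affine variety of dimension at least $5$
receive a finite morphism from $\A^2$?}

\section{Applications}

\begin{cor}\label{app.c1}
Theorem \ref{int.t3} holds. In particular, so does Theorem \ref{int.t2}{\rm (i)}.
\end{cor}

\begin{proof}
We check the hypotheses of Theorem \ref{emb.t1}. Note that $\dim Z\leq(n-1)/2$.

(a) By the Chevalley--Shephard--Todd theorem we may assume that $\Gamma$ contains no
pseudo-reflections. Then $q:\A^n\to\A^n/\Gamma$ is \'etale outside a subset of codimension at least $2$.
Take $X=\A^n$ and let $\mu$ be the identity. The case of the trivial group is
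Theorem \ref{int.t2}(i).

(b) The hypersurface $X=Y$ is smooth in codimension $1$, hence normal, and it is flexible by
\cite[Theorem 0.2]{AKZ}. Its closed subvariety $\{u=1\}$ is isomorphic to $\A^{n-1}$ and lies in
$X_\reg$. So we can take $m=n-1>\dim Z$.

(c) Take $X=G$, which is flexible \cite[Proposition 5.4]{AFKKZ}, and let $q$ be the \'etale quotient
map. A Levi subgroup of $G$ is semisimple. Let $r$ be its rank, so that $n\geq3r$, and let $U^-$ and
$U^+$ be opposite maximal unipotent subgroups of it. Put $U=U^+R_u(G)$. The set $U^-U\simeq\A^{n-r}$
is an orbit of the unipotent group $U^-\times U$ acting on $G$ by left and right translations. Hence it
is closed by the Kostant--Rosenlicht theorem. So we can take $m=n-r\geq2n/3>\dim Z$.
\end{proof}

\begin{cor}\label{app.c2}
Let $Z$ and $B$ be closed subvarieties of $\A^n$ such that $\ED(Z)<n$ and $B$ has codimension at
least $2$. Then there is an automorphism $\alpha$ of $\A^n$ with $\alpha(Z)\cap B=\emptyset$.
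\end{cor}

\begin{proof}
By Corollary \ref{app.c1} there is an isomorphism of $Z$ onto a closed subvariety of $\A^n$ disjoint
from $B$. By the theorem of Kaliman \cite{Ka91} and Srinivas \cite{Sr}, when $\ED(Z)<n$ every
isomorphism of $Z$ onto a closed subvariety of $\A^n$ extends to an automorphism of $\A^n$.
\end{proof}

Taking for $Z$ a linear subspace we get the following.

\begin{cor}
Let $B\subset\A^n$ be a closed subset of codimension at least $2$ and let $n\geq2d+2$. Then in a
suitable polynomial coordinate system the functions $x_{d+1},\ldots,x_n$ have no common zero on $B$.
\end{cor}

\end{document}
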